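# A SHORT PATH FROM TAILS TO PENTAGONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Kearnes and Kiss that a minimal set of type **i** with nonempty tail in a finite algebra **A** forces a pentagon of type **i** in the congruence lattice of a subalgebra of $\mathbf A^2$. The pentagon is found without reference to the type, and the structure theory of bodies is not used.

## 1. INTRODUCTION

A unary polynomial of a minimal set has only two options: it can permute the set, or it can collapse every trace. From this modest dichotomy tame congruence theory develops five kinds of local structure, each with its own tools, and a proof in the subject often has to visit them in turn. Occasionally the dichotomy does the job by itself. The purpose of this paper is to show that this happens when one looks for a failure of modularity caused by a tail.

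The result in question is the main theorem of Kearnes and Kiss [3]. Fix a finite algebra **A** and any one of the five types **i**. *If some minimal set of type **i** in **A** has nonempty tail, then some subalgebra of $\mathbf A^2$ has a pentagon of congruences whose critical quotient is prime and of type **i**.* The proof in [3] divides into three cases to find the pentagon, and into three cases again to label it. Along the way it uses the twin congruence of [5], pseudo-meet and pseudo-Maltsev operations, snags, and properties of abelian and strongly abelian quotients. We keep the subalgebra chosen in [3] and use none of these tools. The pentagon comes from one calculation with unary polynomials, and its label from one comparison of traces.

Algebras are written in bold face and their universes in italics. If $X\subseteq A$, then $\mathbf A|_X$ is the algebra on $X$ whose operations are the restrictions of those polynomials of **A** that preserve $X$. Suppose that $\mathbf S\le\mathbf A^2$ contains the diagonal $\Delta$. Each polynomial of **S** acts coordinatewise as a pair $(p_1,p_2)$ of polynomials of **A**, and each polynomial $p$ of **A** gives a polynomial $\hat p=(p,p)$ of **S**. As usual, 'idempotent' means $e\circ e=e$ for a unary map, and $q(x,\dots,x)=x$ for an operation of several variables.

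## 2. TAILS AND PENTAGONS

Let $\alpha\prec\beta$ be congruences of a finite algebra **A**. Consider the ranges of idempotent unary polynomials on which $\alpha$ and $\beta$ have different restrictions. The inclusion-minimal ones are the *$\langle\alpha,\beta\rangle$-minimal sets*. The *traces* of such a set $U$ are the $\beta|_U$-classes that contain more than one $\alpha|_U$-class, and the *tail* of $U$ consists of the elements lying in no trace.

We need three basic facts from [2].

**(A)** ([2, Theorem 2.8 and Lemma 2.13].) The algebra $\mathbf A|_U$ is *$\langle\alpha|_U,\beta|_U\rangle$-minimal*: each of its unary polynomials is a permutation or maps $\beta|_U$ into $\alpha|_U$.

**(B)** ([2, Chapter 4, Definition 5.1 and Corollary 5.2].) If $N$ is a trace, then $\mathbf A|_N/\alpha|_N$ is polynomially equivalent to (**1**) a unary algebra, (**2**) a one-dimensional vector space, (**3**) a two-element Boolean algebra, (**4**) a two-element lattice, or (**5**) a two-element semilattice. The case that occurs is independent of $U$ and $N$. Its number is by definition the *type* of $\langle\alpha,\beta\rangle$ and of $U$.

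**(C)** ([2, Lemma 2.18 and Corollary 5.3].) If $\rho\le\alpha$ is a congruence, then $U/\rho$ is an $\langle\alpha/\rho,\beta/\rho\rangle$-minimal set of $\mathbf A/\rho$, and $\langle\alpha/\rho,\beta/\rho\rangle$ has the same type as $\langle\alpha,\beta\rangle$.

Following [3], we say that congruences $\gamma,\delta,\theta$ generate a *pentagon* $[\gamma,\delta,\theta]$ if
$$\delta<\theta,\qquad \gamma\wedge\theta\le\delta,\qquad \theta\le\gamma\vee\delta .$$
Its *critical quotient* is $\langle\delta,\theta\rangle$. The pentagon is *of type* **i** if $\delta\prec\theta$ and this quotient has type **i**.

Here is the calculation that produces the pentagon.

**Lemma 2.1.** *Let **C** be a finite $\langle0,\beta\rangle$-minimal algebra. Let $N$ and $\{t\}$ be $\beta$-classes, and let $a,b,c,d\in N$ with $a\ne b$. If a polynomial $r$ of **C** satisfies $r(x,a,b,c)=x$ for all $x\in C$, then $r(t,t,t,d)\notin\{a,b\}$.*

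*Proof.* Suppose otherwise. Interchanging $a$ with $b$, and the two middle variables of $r$, if necessary, we may assume that $r(t,t,t,d)=b$. Since $r(t,a,b,c)=t$ and $\{t\}$ is a $\beta$-class,
$$r(t,N,N,N)=\{t\}.\tag{1}$$
So $s(x):=r(t,x,x,d)$ sends all of $N$ to $t$, and sends $t$ to $b$. Hence $g:=s\circ s$ sends all of $N$ to $b$, and fixes $t$.

Let $f$ be any unary polynomial fixing $a$ and $t$, and put
$$H(x):=r(x,f(x),g(x),c).$$
Then $H(t)=r(t,t,t,c)\equiv_\beta r(t,t,t,d)=b$, so $H(t)\in N$. A polynomial permutation of a finite algebra maps each $\beta$-class onto a $\beta$-class, so $H$ is not a permutation. By minimality, $H(b)=H(a)=r(a,a,b,c)=a$. Thus
$$r(b,f(b),b,c)=a\quad\text{for every unary polynomial $f$ fixing $a$ and $t$.}\tag{2}$$

We apply (2) twice. Taking $f(x)=x$ gives $r(b,b,b,c)=a$. Therefore $f(x):=r(g(x),b,b,c)$ sends all of $N$ to $a$, and by (1) it fixes $t$. For this $f$, (2) says that $r(b,a,b,c)=a$. But $r(b,a,b,c)=b$ by hypothesis, a contradiction. □

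**Theorem 2.2** (Kearnes and Kiss [3, Theorem 2.4]). *Let **A** be a finite algebra with congruences $\alpha\prec\beta$, and let **i** be the type of $\langle\alpha,\beta\rangle$. If an $\langle\alpha,\beta\rangle$-minimal set $U$ has nonempty tail, then $\mathrm{Con}(\mathbf S)$ contains a pentagon of type **i** for some $\mathbf S\le\mathbf A^2$.*

*Proof.* By (C), the set $U/\alpha$ is a minimal set of type **i** in $\mathbf A/\alpha$, and the image of a tail element is a tail element. Every subalgebra of $(\mathbf A/\alpha)^2$ is a homomorphic image of a subalgebra of $\mathbf A^2$, and by (C) a pentagon pulls back to a pentagon of the same type. So we may assume that $\alpha=0$.

Write $U=e(A)$, where $e$ is an idempotent unary polynomial. Choose $t$ in the tail and distinct elements $a,b$ of one trace. Let **S** be the subalgebra of $\mathbf A^2$ generated by
$$\Delta\cup\{(a,t),(b,t),(a,b)\},$$
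and put
$$V:=\hat e(S)=S\cap U^2,\qquad \gamma:=(0_{\mathbf A}\times1_{\mathbf A})|_S,\qquad \eta:=(\beta\times0_{\mathbf A})|_S .$$
Let $\delta$ consist of those pairs $\langle X,Y\rangle\in\eta$ such that
$$\hat eF(X)=(b,b)\iff \hat eF(Y)=(b,b)\tag{3}$$
for all unary polynomials $F$ of **S**. This is an equivalence relation preserved by all unary polynomials, hence a congruence.

Taking $F$ to be the identity shows that $(b,b)$ is $\delta$-related to no other element of $V$. In particular $\langle(a,b),(b,b)\rangle\in\eta-\delta$, so we can choose a congruence $\theta$ with
$$\delta\prec\theta\le\eta .$$
Any pair in $\theta-\delta$ violates (3) for some $F$, and its image under $\hat eF$ lies in $\theta|_V-\delta|_V$. Thus $\delta|_V\neq\theta|_V$.

**Claim 2.3.** *The congruences $\gamma,\delta,\theta$ generate a pentagon.*

*Proof.* We first show that $\langle(a,t),(b,t)\rangle\in\delta$. This pair is in $\eta$, so suppose that it violates (3) for some $F$. By the choice of generators of **S**, there is a polynomial $r$ of **A** with range in $U$ such that $\hat eF(X)=\hat r(X,(a,t),(b,t),(a,b))$. For $x\in\{a,b\}$ we then have
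$$\hat eF((x,t))=(\pi(x),\,r(t,t,t,b)),\qquad\text{where }\pi(x):=r(x,a,b,a).$$
Exactly one of these two values is $(b,b)$. Hence $\pi(a)\ne\pi(b)$ and $r(t,t,t,b)=b\in\{\pi(a),\pi(b)\}$. By (A), $\pi$ permutes $U$, and its inverse on $U$ is a power of $\pi$. The polynomial $\pi^{-1}r$ of $\mathbf A|_U$ now contradicts Lemma 2.1, with $c=a$ and $d=b$.

It follows that $\delta\not\le\gamma$. The first projection maps **S** onto **A** with kernel $\gamma$, so the preimage $\bar\beta$ of $\beta$ covers $\gamma$. Since $\delta\le\theta\le\bar\beta$, we get $\gamma\vee\delta=\bar\beta\ge\theta$. Finally, $\gamma\wedge\theta\le\gamma\wedge\eta=0$. ∎

It remains to find the type of $\langle\delta,\theta\rangle$. Since $\delta|_V\ne\theta|_V$, the set $V$ contains a $\langle\delta,\theta\rangle$-minimal set $W$. Let $M$ be a trace of $W$. As $\theta\le\eta$, we have $M=L\times\{w\}$, where $w\in U$, $|L|\ge2$, and $L$ is contained in a trace $N$ of $U$. Let **L** be the copy of $\mathbf S|_M$ on $L$ given by the first projection.

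**Claim 2.4.** *Every operation of **L** is the restriction of an operation of $\mathbf A|_N$. Every idempotent operation of $\mathbf A|_N$ preserves $L$ and restricts to an operation of **L**.*

*Proof.* If a polynomial $(p_1,p_2)$ of **S** preserves $M$, then $ep_1$ agrees with $p_1$ on $L$. It preserves $L$ and has range in $U$, so it preserves the $\beta|_U$-class $N$. This proves the first statement.

For the second, let $(e_1,e_2)$ be an idempotent unary polynomial of **S** with range $W$. Then $e_1$ is idempotent, has range in $U$, and fixes $L$ pointwise. The minimality of $U$ gives $e_1(A)=U$, so $e_1$ is the identity on $U$. Also $e_2(w)=w$. Therefore $W\supseteq S\cap(U\times\{w\})$, and since $\theta\le\eta$, the set $M$ is an entire $\theta|_V$-class.

Now take an idempotent operation of $\mathbf A|_N$, and extend it to a polynomial $q$ of **A** with range in $U$. The map $x\mapsto q(x,\dots,x)$ is the identity on $N$, so by (A) it permutes $U$. Composing $q$ with a power of this map, we can arrange that $q(x,\dots,x)=x$ on $U$, without changing $q$ on $N$. Then $\hat q$ restricts to an idempotent operation on $V$, so it preserves every $\theta|_V$-class. In particular it preserves $M$, which proves the second statement. ∎

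If $\mathbf i=\mathbf 1$, then by Claim 2.4 every operation of $\mathbf S|_M$ depends on at most one variable. The same holds modulo $\delta|_M$, so $\langle\delta,\theta\rangle$ has type **1**.

If $\mathbf i\ne\mathbf 1$, then $\mathbf A|_N$ is one of the last four algebras in (B). These have two properties in common.

* Any two distinct elements generate $N$ under the idempotent polynomials. (In a vector space use $\lambda x+(1-\lambda)y$. In the other cases $|N|=2$.)
* The idempotent polynomials and the constants generate all polynomials. (Meet and join are idempotent. Addition, scalar multiplication and Boolean complementation arise by substituting constants into $x-y+z$ or $\lambda x+(1-\lambda)y$.)

By Claim 2.4, the first property gives $L=N$, and the second then gives $\mathbf L=\mathbf A|_N$. This algebra is simple and $\delta|_M\ne M^2$, so $\delta|_M$ is the equality relation. Thus $\mathbf S|_M/\delta|_M$ is a copy of $\mathbf A|_N$, and $\langle\delta,\theta\rangle$ has type **i**. □

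The consequence that gave [3] its title follows at once.

**Corollary 2.5** ([3]). *If **A** is finite and every subalgebra of $\mathbf A^2$ has a modular congruence lattice, then every minimal set of **A** has empty tail.*

We close by recording what has been borrowed and where the saving lies. The algebra **S**, the congruence $\gamma$, and the reduction of nonmodularity to a statement about a 4-ary polynomial are all from [3]. There the polynomial is ruled out by [3, Lemma 2.2], which says that a polynomial sending $(t,\dots,t)$ anywhere into the body collapses $\beta$ on the body. That lemma is stronger than our Lemma 2.1, and we neither use nor reprove it. Our polynomials $g$ and $H$ are modeled on the polynomial $q(x,q(t,q(t,x)))$ in its proof.

The new point is that the theorem only requires us to exclude the two values $a$ and $b$. One of them supplies a polynomial that fixes $t$ and is constantly $b$ on the trace. The first application of (2) turns this into a polynomial that fixes $t$ and is constantly $a$ on the trace. With both available, nothing has to be known about the structure of the body.

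The idea of comparing idempotent operations also comes from [3], where it handles types **3**, **4** and **5**. Observing that $M$ is an entire $\theta|_V$-class lets a single comparison serve for all five types. The coordinatewise examination of $(e_1,e_2)$ is in the spirit of the study of minimal sets in subdirect powers in [4], and (3) is the standard construction of a syntactic congruence.

DeMeo, Freese and Valeriote [1] use the theorem in their test for difference terms. They also quote from its original proof that $\langle(a,b),(b,b)\rangle$ lies outside the congruence of **S** generated by $(\alpha\times\alpha)|_S$ and $\langle(a,t),(b,t)\rangle$. The present proof yields this as well: after factoring by $\alpha$, the congruence $\delta$ contains the second pair and omits the first.

## REFERENCES

[1] W. DeMeo, R. Freese and M. Valeriote, *Polynomial-time tests for difference terms in idempotent varieties*, arXiv:2011.07879.

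[2] D. Hobby and R. McKenzie, *The Structure of Finite Algebras*, Contemporary Mathematics 76, American Mathematical Society, 1988.

[3] K. A. Kearnes and E. W. Kiss, *Modularity prevents tails*, Proceedings of the American Mathematical Society **127** (1999), 11–19; arXiv:math/9609219.

[4] K. A. Kearnes, E. W. Kiss and M. A. Valeriote, *Minimal sets and varieties*, Transactions of the American Mathematical Society **350** (1998), 1–41.

[5] E. W. Kiss, *An easy way to minimal algebras*, International Journal of Algebra and Computation **7** (1997), 55–75.
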